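\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ai}{\mathfrak{a}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Leafwise intersections without Floer homology]
{Leafwise Coisotropic Intersections without Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof, valid in every exact, geometrically bounded
  symplectic manifold, of G\"urel's theorem on leafwise intersections
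  for coisotropic submanifolds of restricted contact type.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

This note is about leafwise intersections, that is, points of a closed
coisotropic submanifold $M$ which a Hamiltonian diffeomorphism
$\varphi$ sends to their own characteristic leaf. G\"urel,
\cite{Gu10}, proved that such points exist when $M$ has restricted
contact type and the Hofer norm of $\varphi$ is less than the minimal
action of $M$. We derive her theorem from two short computations of
actions and from Gromov's existence and compactness theorem for
perturbed holomorphic spheres.

The subject goes back to Moser, \cite{Mo}, and Banyaga, \cite{Ba}, who
treated maps $C^1$-close to the identity. Global results were obtained
for hypersurfaces in $\R^{2n}$ by Ekeland and Hofer, \cite{EH,Ho}, for
higher codimension in $\R^{2n}$ by Dragnev, \cite{Dr}, and for
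hypersurfaces in subcritical Stein manifolds by Ginzburg, \cite{Gi}.
The minimal action appears as the threshold in the work of Albers and
Frauenfelder on hypersurfaces, \cite{AF}. For results without a
contact condition, see Ziltener, \cite{Zi10,Zi19}. An example of
Ginzburg and G\"urel, \cite{GG}, shows that a small Hofer norm does not
suffice for an arbitrary $M$.

With the terminology of Section \ref{sec:prelim}, the statement we
prove is

\begin{Theorem}
\label{thm:lw}
Let $M$ be a closed coisotropic submanifold of restricted contact type
in an exact, geometrically bounded symplectic manifold $(W,\omega)$,
and let $\FF$ be its characteristic foliation. Denote by $\ai(M)$ the
infimum of the positive symplectic areas bounded by loops tangent to
$\FF$ and contractible in $W$, where $\inf\emptyset=\infty$. If $H$ is
a compactly supported Hamiltonian and $\|H\|<\ai(M)$, then
$\varphi_H(F)\cap F\neq\emptyset$ for some leaf $F$ of $\FF$.
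\end{Theorem}

\begin{Remark}
  This is \cite[Theorem 1.1]{Gu10} with two hypotheses omitted: that
  $W$ is wide, and that $c_1|_{\pi_2(W)}=0$. The second is already
  described as inessential in \cite{Gu10}. The first is needed there
  to define an action selector.
\end{Remark}

We know of two earlier proofs in arbitrary codimension. G\"urel's uses
filtered Floer homology and the action selector of \cite{Gu08}. Its
longest step is a lower bound for the selector of a bump function near
$M$. This requires a continuation trajectory provided by the methods of
\cite{Gi}, an almost complex structure adapted to $M$, and an estimate
for auxiliary one-forms. Kang's proof, \cite{Ka}, assumes that $W$ is
convex at infinity. It rests on a compactness theory for the gradient
flow of a Rabinowitz functional with several Lagrange multipliers, and
has a further step for the case where $M$ is not cut out by suitable
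global functions. The proof below needs none of these constructions.

The idea is as follows. Let $K$ be a thin bump function along $M$ of
height $c$, where $\|H\|<c<\ai(M)$. Since $c<\ai(M)$, no contractible
orbit of $K$ has action in $(0,c)$. Now run slowly through the loop of
Hamiltonians
$$
0\longrightarrow H\longrightarrow H+K\longrightarrow K\longrightarrow 0,
$$
and follow the action along a solution of the corresponding Floer
equation. Switching $H$ on and off raises the action by at most
$\|H\|$. If there are no leafwise intersections, switching $K$ on costs
nothing in the limit. We thus arrive at $K$ with action in $[0,c)$, and
hence at an orbit of action zero. But Gromov's theorem lets us force
the solution through a point of $M$ at that moment, and the orbit of
$K$ through this point has action $c$.

Several ingredients are borrowed. The family $H+\theta K$ and the use
of the action to bound the distance traveled along a leaf are
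G\"urel's, and Lemma \ref{lemma:away} is a reworking of the last part
of her proof. The description of contractible orbits used in Lemma
\ref{lemma:gap} can be found in \cite{Ka}. A bump function of height
below the minimal Reeb period is used by Cant and Zhang, \cite{CZ}, to
estimate the spectral capacity of a hypersurface. Spheres with a point
constraint and a long Hamiltonian neck go back to Hofer and Viterbo,
\cite{HV}, and stretching arguments also underlie \cite{AF,Ka}.
Finally, Abbondandolo, Haug and Schlenk, \cite{AHS}, showed that
Gromov's theory can replace Floer homology in the construction of an
action selector. Here the slow loop takes the place of the selector.

\section{Preliminaries}
\label{sec:prelim}

Everything in this section is standard. We describe a neighborhood of
$M$, fix our signs, and state the analytic result used in the proof.

\subsection{Preliminaries on coisotropic submanifolds}
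\label{subsec:coiso}

Let $M\subset (W^{2n},\omega)$ be a closed coisotropic submanifold of
codimension $k$. Its characteristic foliation $\FF$ is tangent to the
kernel of $\omega_M=\omega|_M$.

\begin{Definition}[\cite{Bo,Gi}]
  The submanifold $M$ has \emph{restricted contact type} if $\omega$
  has primitives $\lambda_1,\dots,\lambda_k$ on $W$ whose restrictions
  $\alpha_i=\lambda_i|_M$ make
  $\alpha_1\wedge\dots\wedge\alpha_k\wedge\omega_M^{n-k}$ a volume
  form on $M$.
\end{Definition}

In this case $T\FF$ has a frame $X_1,\dots,X_k$ with
$\alpha_i(X_j)=\delta_{ij}$. By the coisotropic neighborhood theorem
(see \cite{Go,Bo}), a neighborhood of $M$ in $W$ can be identified with
a tubular neighborhood of $M\times\{0\}$ in $M\times\R^k$ so that
$$
\omega=\omega_M+\sum_j d(p_j\alpha_j)
=\Big(1+\sum_j p_j\Big)\omega_M+\sum_j dp_j\wedge\alpha_j .
$$
Here $p=(p_1,\dots,p_k)$ is the coordinate on $\R^k$. We write
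$|\cdot|$ for the maximum norm on $\R^k$ and, for small $r>0$, denote
by $U_r$ the compact tube $\{|p|\leq r\}$.

The form $\lambda_i-\alpha_i-\sum_j p_j\alpha_j$ is closed and
restricts to zero on $M$, so it is exact near $M$. After changing
$\lambda_i$ by an exact form on $W$, we therefore have
$\lambda_i=\alpha_i+\sum_j p_j\alpha_j$ on some tube $U_R$.

For $v\in\R^k$, regard $X_v=\sum_j v_jX_j$ as a vector field on $U_R$,
and let $\Phi_v$ be its time-one map. The flow of $X_v$ preserves $p$
and moves the points of $M$ along their leaves. The formulas for
$\omega$ and $\lambda_i$ give
\begin{equation}
\label{eq:Xv}
i_{X_v}\omega=-\sum_j v_j\,dp_j
\qquad\text{and}\qquad
\lambda_i(X_v)=v_i+\langle p,v\rangle .
\end{equation}

\subsection{Conventions and notation}
\label{subsec:conv}

From now on $W$ is exact, and in particular non-compact. Hamiltonians
$H\colon S^1\times W\to\R$, where $S^1=\R/\Z$, are smooth and compactly
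supported. We set $i_{X_H}\omega=-dH$, write $\varphi_H$ for the
time-one map, and put
$$
\|H\|=\int_0^1\big(\max_W H_t-\min_W H_t\big)\,dt .
$$
For a contractible loop $\gamma$ and a primitive $\lambda$ of $\omega$,
let
$$
A(\gamma)=-\int_\gamma\lambda
\qquad\text{and}\qquad
A_H(\gamma)=A(\gamma)+\int_0^1H_t(\gamma(t))\,dt .
$$
By Stokes' theorem, these numbers do not depend on $\lambda$. The set
of contractible one-periodic orbits of $H$ is $\PP_H$, and
$\SC(H)=A_H(\PP_H)$.

The manifold $W$ is \emph{geometrically bounded} if it carries an
almost complex structure $J$ and a complete metric $g$ with the
following properties: $\omega$ is $g$-bounded,
$\omega(\xi,J\xi)\geq g(\xi,\xi)$ for all $\xi$, the sectional
curvature is bounded above, and the injectivity radius has a positive
lower bound. Fix any such $J$. For a vector field $\xi$ along a loop,
set $\|\xi\|_2^2=\int_0^1\omega(\xi,J\xi)\,dt$.

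Given Hamiltonians $G^s$ depending smoothly on $s\in\R$, the Floer
equation for $u\colon\R\times S^1\to W$ is
\begin{equation}
\label{eq:floer}
\p_su+J(u)\big(\p_tu-X_{G^s}(u)\big)=0 .
\end{equation}
We write $u(s)$ for the loop $u(s,\cdot)$ and
$E(u)=\int_\R\|\p_su(s)\|_2^2\,ds$ for the energy. A solution satisfies
$\|\p_su(s)\|_2=\|\p_tu(s)-X_{G^s}(u(s))\|_2$ and
\begin{equation}
\label{eq:action}
\frac{d}{ds}A_{G^s}(u(s))
=-\|\p_su(s)\|_2^2+\int_0^1(\p_sG^s_t)(u(s,t))\,dt .
\end{equation}

\subsection{Perturbed holomorphic spheres}
\label{subsec:spheres}

Let $G$ have compact support in $\R\times S^1\times W$. By a
\emph{$G$-sphere} we mean a solution of \eqref{eq:floer} which extends
smoothly to the Riemann sphere $(\R\times S^1)\cup\{\pm\infty\}$. Its
loops $u(s)$ are contractible, and their action tends to zero as
$s\to\pm\infty$. Integrating \eqref{eq:action} over $\R$, over
$(-\infty,s]$ and over $[s,\infty)$, we get
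\begin{equation}
\label{eq:apriori}
E(u)\leq B
\quad\text{and}\quad
|A_{G^s}(u(s))|\leq B,
\quad\text{where}\quad
B=\int_\R\int_0^1\max_W|\p_sG^s_t|\,dt\,ds .
\end{equation}

\begin{Proposition}[Gromov, \cite{Gr}; see also \cite{MS,Si}]
\label{prop:gromov}
Let $W$ be exact and geometrically bounded, and let $x\in W$.
\begin{enumerate}
\item[(i)] For every compactly supported $G$, there is a $G$-sphere
  $u$ with $u(0,0)=x$.
\item[(ii)] Let $u_m$ be a sequence of $G_m$-spheres through $x$ with
  bounded energy. Assume that the sequence $G_m$ is bounded in every
  $C^l$-norm and supported in $\R\times S^1\times Q$ for one compact
  set $Q$. Then the maps $u_m$ take values in one compact set, and
  their derivatives of each order are bounded on $\R\times S^1$
  uniformly in $m$.
\end{enumerate}
\end{Proposition}

Since this is often stated for closed $W$ only, we recall the argument.
In (ii) we may assume that $x\in Q$. The part of $u_m$ outside $Q$ is
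$J$-holomorphic, of symplectic area at most $E(u_m)$. By the
monotonicity lemma, \cite[Section 4]{Si}, it has a definite amount of
area in each ball of a fixed small radius which is centered on its
image and misses $Q$. Being connected, the image stays within a bounded
distance of $Q$. From here on everything is as in the closed case,
\cite[Chapters 4 and 8]{MS}. If the first derivatives were unbounded, a
non-constant $J$-holomorphic sphere would bubble off, contradicting
exactness. Elliptic regularity then bounds the higher derivatives.

For (i), consider the pairs $(\theta,u)$, where $\theta\in[0,1]$ and
$u$ is a null-homotopic $\theta G$-sphere with $u(0,0)=x$. They form a
compact set, by \eqref{eq:apriori} and the same reasoning applied on
the Riemann sphere. For $\theta=0$ the only solution is the constant.
It is regular of index zero, since $\bar\p$ is an isomorphism on the
sections of the trivial bundle over $S^2$ that vanish at a given point.
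If there were no solution for $\theta=1$, a generic perturbation would
produce a compact one-manifold with exactly one boundary point.

\section{Proof of Theorem \ref{thm:lw}}
\label{sec:proof}

We keep the notation of Section \ref{subsec:coiso} and argue by
contradiction.

\begin{proof}[Proof of Theorem \ref{thm:lw}]
Assume that $\varphi_H(F)\cap F=\emptyset$ for every leaf $F$.
Reparametrizing time, which changes neither $\varphi_H$ nor $\|H\|$, we
arrange that $H_t=0$ for $t\in[0,1/2]$. Fix $c$ with $\|H\|<c<\ai(M)$,
and set
$$
C=\max_i\,\max_{S^1\times W}\big|H-\lambda_i(X_H)\big|
\qquad\text{and}\qquad
T=2(5c+C).
$$
By assumption, $\varphi_H(\Phi_v(z))\neq z$ for all $z\in M$ and
$v\in\R^k$. By compactness, for all sufficiently small $r\in(0,R)$,
\begin{equation}
\label{eq:noreturn}
\varphi_H(\Phi_v(z))\neq z
\quad\text{whenever } z\in U_r \text{ and } |v|\leq T .
\end{equation}
Fix such an $r$ which also satisfies $kr\leq 1/2$ and
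$(1-kr)\,\ai(M)\geq c$.

Choose a smooth function $f\colon\R^k\to[0,c]$, supported in
$\{|p|<r\}$, with $f(0)=c$ and with no critical values other than $0$
and $c$. Choose also a smooth function $\rho\geq0$, supported in
$(0,1/2)$, with integral one. Let
$$
K_t=\rho(t)f(p) \text{ on } U_r
\qquad\text{and}\qquad
K_t=0 \text{ elsewhere.}
$$
For $\theta\in[0,1]$, the flow of $\theta K$ fixes all points outside
$U_r$. By \eqref{eq:Xv}, during the time $[0,1/2]$ it carries a point
$z=(q,p)\in U_r$ to $\Phi_v(z)$ along the integral curve of $X_v$,
where $v=\theta\,\nabla f(p)$. The integral of $\lambda_i$ over this
path is $v_i+\langle p,v\rangle$.

The contact condition enters only through the next two lemmas.

\begin{Lemma}
\label{lemma:gap}
$\SC(K)\cap(0,c)=\emptyset$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lemma:gap}]
Constant orbits have action $0$ or $c$. A non-constant orbit
$\gamma\in\PP_K$ lies on a level $M\times\{p\}\subset U_r$ with
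$v=\nabla f(p)\neq0$. Its projection $\bar\gamma$ to $M$ is tangent to
$\FF$ and contractible in $W$, and
$$
v_i=\int_{\bar\gamma}\lambda_i=-A(\bar\gamma)
\quad\text{for every } i .
$$
Thus $A(\bar\gamma)\neq0$. Since loops can be reversed, this implies
$|A(\bar\gamma)|\geq\ai(M)$. (In particular, there is no such orbit if
$\ai(M)=\infty$.) Consequently,
$$
|A(\gamma)|=|v_1+\langle p,v\rangle|
=\Big(1+\sum_jp_j\Big)|A(\bar\gamma)|\geq(1-kr)\,\ai(M)\geq c .
$$
As $0\leq f(p)\leq c$, the action $A_K(\gamma)=A(\gamma)+f(p)$ is not
in $(0,c)$.
\end{proof}

\begin{Lemma}
\label{lemma:away}
Let $\theta\in[0,1]$, and let $\gamma\in\PP_{H+\theta K}$ satisfy
$|A_{H+\theta K}(\gamma)|\leq4c$. Then $\gamma([0,1/2])$ does not meet
$U_r$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lemma:away}]
The orbit follows $\theta K$ on $[0,1/2]$ and $H$ on $[1/2,1]$. If the
assertion fails, then $z=\gamma(0)=(q,p)$ lies in $U_r$ and
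$\varphi_H(\Phi_v(z))=z$ for $v=\theta\,\nabla f(p)$. Computing the
action with the primitive $\lambda_i$, we find
$$
A_{H+\theta K}(\gamma)=\theta f(p)-v_i-\langle p,v\rangle
+\int_{1/2}^1\big(H_t-\lambda_i(X_{H_t})\big)(\gamma(t))\,dt .
$$
Hence $|v_i|\leq 5c+C+kr|v|$ for every $i$. Since $kr\leq1/2$, this
gives $|v|\leq T$, contrary to \eqref{eq:noreturn}.
\end{proof}

We now form the loop of Hamiltonians. Let $\chi$ be a smooth
non-decreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$, and set
$$
G^\tau=\big(\chi(\tau+4)-\chi(\tau+2)\big)H
+\big(\chi(\tau+3)-\chi(\tau-1)\big)K .
$$
As $\tau$ crosses the indicated intervals, $G^\tau$ changes as follows:
$$
0\xrightarrow{\,[-4,-3]\,}H\xrightarrow{\,[-3,-2]\,}H+K
\xrightarrow{\,[-2,-1]\,}K\xrightarrow{\,[-1,1]\,}K
\xrightarrow{\,[1,2]\,}0 .
$$
Fix $x\in M$. For $m=1,2,\dots$, let $G_m^s=G^{s/m}$. By Proposition
\ref{prop:gromov}(i), there is a $G_m$-sphere $u_m$ with $u_m(0,0)=x$.
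Put $a_m(s)=A_{G_m^s}(u_m(s))$. Each $H_t$ vanishes somewhere, so
$\int_0^1\max|H_t|\,dt\leq\|H\|<c$, and \eqref{eq:apriori} yields
\begin{equation}
\label{eq:4c}
E(u_m)\leq4c
\qquad\text{and}\qquad
|a_m(s)|\leq4c .
\end{equation}
Thus Proposition \ref{prop:gromov}(ii) applies. In particular, the
loops $u_m(s)$, for all $m$ and $s$, lie in one compact subset of
$C^1(S^1,W)$.

We claim that there is $\delta>0$ such that, for all $m$ and all
$s\in[-3m,-2m]$,
\begin{equation}
\label{eq:delta}
\|\p_su_m(s)\|_2^2<\delta
\quad\Longrightarrow\quad
K_t(u_m(s,t))=0\ \text{ for all } t .
\end{equation}
Otherwise there is a sequence of such loops $u_m(s)$ with
$\|\p_su_m(s)\|_2\to0$, each meeting $U_r$ at some time in $[0,1/2]$.
Along a subsequence, the Hamiltonians $G_m^s$ converge to some
$H+\theta K$, and the loops converge in $C^1$ to a loop $\gamma$. By
\eqref{eq:floer} and \eqref{eq:4c}, we have
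$\gamma\in\PP_{H+\theta K}$ and $|A_{H+\theta K}(\gamma)|\leq4c$. Since
$U_r$ is closed, $\gamma([0,1/2])$ meets it. This contradicts Lemma
\ref{lemma:away} and proves the claim.

Next, let $|s|\leq m$ and integrate \eqref{eq:action} from $-\infty$ to
$s$, discarding the negative first term. The intervals $[-4m,-3m]$ and
$[-2m,-m]$ contribute at most $\int_0^1\max H_t\,dt$ and
$-\int_0^1\min H_t\,dt$, respectively. On $[-3m,-2m]$, the last term of
\eqref{eq:action} is at most $c\max\chi'/m$. By \eqref{eq:delta} and
the energy bound, it vanishes there outside a set of measure at most
$4c/\delta$. This bounds $a_m(s)$ from above. On the other hand,
$\p_sG_m^s\leq0$ on $[-m,\infty)$, so on this ray $a_m$ is
non-increasing with limit zero. Altogether,
\begin{equation}
\label{eq:key}
0\leq a_m(s)\leq\|H\|+\frac{4c^2\max\chi'}{\delta\,m}
\qquad\text{for } |s|\leq m .
\end{equation}

Finally, recall that $G_m^s=K$ for $|s|\leq m$. Hence a subsequence of
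$u_m$ converges in $C^\infty_{\mathrm{loc}}$ to a solution $u$ of the
Floer equation for $K$, with $u(0,0)=x$ and $E(u)\leq4c$. The loops
$u(s)$ lie in the same compact subset of $C^1(S^1,W)$ as before. By
\eqref{eq:action} and \eqref{eq:key}, the function $a(s)=A_K(u(s))$
satisfies
$$
a'(s)=-\|\p_su(s)\|_2^2
\qquad\text{and}\qquad
0\leq a(s)\leq\|H\|<c .
$$
Since the energy is finite, there are $s_j\to-\infty$ with
$\|\p_su(s_j)\|_2\to0$. A subsequence of the loops $u(s_j)$ converges
to an element of $\PP_K$, so $a(-\infty)\in\SC(K)$. By Lemma
\ref{lemma:gap}, $a(-\infty)=0$. Therefore $a\equiv0$ and
$\p_su\equiv0$, which means that the loop $u(0)$ is an orbit of $K$
through $x$ with action zero. However, $x\in M$ is a maximum point of
every $K_t$, so this orbit is constant and has action $c>0$. This
contradiction proves the theorem.
\end{proof}

\begin{Remark}
  Under the original hypotheses of \cite{Gu10}, a reader willing to use
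  the action selector can stop after the two lemmas. By \cite{Gu08},
  every non-zero Hamiltonian $G\geq0$ is then assigned a number
  $\sigma(G)\in\SC(G)$, monotone and $C^0$-continuous in $G$, with
  $0<\sigma(G)\leq\|G\|$. At the outset, replace $H_t$ by
  $\beta\cdot(H_t-h(t))$. Here $h$ is a smooth approximation of
  $\min H_t$ from below, and $\beta$ is a cut-off function equal to one
  near $M\cup\bigcup_t\supp H_t$. This makes $H\geq0$ and preserves
  both $\varphi_H|_M$ and the inequality $\|H\|<\ai(M)$. By Lemma
  \ref{lemma:away}, the continuous function
  $\theta\mapsto\sigma(H+\theta K)\in(0,2c]$ takes values in $\SC(H)$.
  This set has measure zero, \cite{HZ}, so the function is constant.
  Hence
  $$
  0<\sigma(K)\leq\sigma(H+K)=\sigma(H)\leq\|H\|<c,
  $$
  which contradicts Lemma \ref{lemma:gap}.
\end{Remark}

\end{document}
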